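\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bm}{{\mathbf m}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\ve}{\varepsilon}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_p}
\numberwithin{equation}{section}

\begin{document}
\title[Quantum $Q$-system solutions by conjugation]{Quantum $A_r$ $Q$-system solutions by conjugation with $q$-exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Di Francesco's $q$-multinomial formula for the fundamental
solutions of the quantum $A_r$ $Q$-system in arbitrary admissible initial data.
The generating series of these solutions is the conjugate of a geometric series by a
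conserved product of $q$-exponentials. This product factorizes along every Motzkin path,
and conjugating by one factor at a time gives the formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $A_r$ $Q$-system is an integrable recursion in discrete time whose equations are
mutations in a cluster algebra \cite{Ke}. Its admissible initial data are clusters labeled by
Motzkin paths, and Di Francesco and Kedem proved that its solutions are positive Laurent
polynomials in each of them \cite{DFK10}. They then deformed the system in the framework of quantum
cluster algebras \cite{BZ}, and solved the deformation by non-commutative continued
fractions \cite{DFK11}.

In \cite[Theorem 3.12]{DF}, Di Francesco made this solution explicit. For each Motzkin path
he expanded the generating series $F_\bm(t)$ of the variables $R_{1,n}$ in certain monomials
$y_1,\dots,y_{2r+1}$ of the initial data, with products of quantum multinomials as coefficients.
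His proof takes from \cite{DFK11} a continued fraction for the flat path, its rearrangements
under mutation, and the solution of the resulting recursion for the $y_j$. It then converts the
fraction to a mixed Stieltjes--Jacobi form, one ascending segment at a time, and expands it by an
induction with six cases. We know of no other proof.

In this note the formula is derived directly from the defining relations. The
$Q$-system equates two sums, each of two $q$-commuting terms. The $q$-exponential turns these
sums into products. As a result, one word in $q$-exponentials, bracketed in two ways,
shows that a certain product $P(t)$ is conserved in time. A telescoping sum then gives
\[
F_\bm(t)=P(t)\,(1-ty_1)^{-1}\,P(t)^{-1},
\]
and the quantum multinomials appear when the factors of $P(t)$ are applied one after the other.
The only outside tools are the two classical $q$-binomial theorems. No continued fractions,
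quasi-determinants or Laurent phenomenon are needed. The result is
Theorem \ref{main}. It includes two corrections to the summation and product ranges printed in the
arXiv version of \cite{DF}, explained in Example \ref{ex}.

Several ingredients come from earlier work. For the flat path, $P(t)$ is a power series
version of the Baxter operator of the open $q$-Toda chain. Schrader and Shapiro \cite{SS} wrote this
operator as a product of quantum dilogarithms, and it is known to commute with the time evolution
(see also \cite{DFK21}). Lemma \ref{rhombus} is a quantum form of the additive rhombus rule of
Rutishauser \cite{Ru}. It appears in \cite[Section 3]{DFK17}, where it is used to prove that a
Miura operator is conserved, and where the conserved quantities are shown to shift the time index of
$R_{1,n}$ by commutation. Equation \eqref{shift} below is an exponentiated counterpart of that fact.
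The addition law \eqref{add} is due to Sch\"utzenberger \cite{Sch}. What we add is the
factorization of $P(t)$ along an arbitrary Motzkin path, and its use to compute the coefficients.
Everything needed from these works is proved below.

\section{The quantum $A_r$ $Q$-system: definitions}

\subsection{The system}

Fix $r\ge1$ and a nonzero element $q$ of a field, for instance a complex number or an
indeterminate. Put
\[
p=q^{r+1},\qquad \Lambda_{i,k}=(r+1)\min(i,k)-ik\qquad (i,k\in[0,r+1]).
\]
A solution of the system is a family of invertible elements $R_{i,n}$ of a unital algebra over this field, with
$R_{0,n}=R_{r+1,n}=1$, that satisfies
\begin{equation}\label{qsys}
q^{\Lambda_{i,i}}R_{i,n+1}R_{i,n-1}=R_{i,n}^2+R_{i+1,n}R_{i-1,n}\qquad(i\in[1,r],\ n\in\Z)
\end{equation}
and the commutation relations \eqref{qcom} below.

\subsection{Initial data}

A Motzkin path is a vector $\bm=(m_1,\dots,m_r)\in\Z^r$ with $|m_{i+1}-m_i|\le1$. We extend it by
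$m_0=m_1$ and $m_{r+1}=m_r$. Its initial data are
$\bx_\bm=(R_{i,m_i},R_{i,m_i+1})_{i\in[1,r]}$. Any two members of the same $\bx_\bm$ are required to satisfy
\begin{equation}\label{qcom}
R_{i,n}R_{k,m}=q^{(m-n)\Lambda_{i,k}}R_{k,m}R_{i,n}.
\end{equation}
The \emph{generic} solution is the one for which $q$ is an indeterminate and the algebra is the skew field
of fractions of the quantum torus generated by $\bx_\bm$ \cite{BZ,DFK11}.

\subsection{Weights}

We use the ratios $u_{i,n}=R_{i,n+1}R_{i,n}^{-1}$ and $\rho_{i,n}=R_{i,n}R_{i-1,n}^{-1}$, and set
\begin{align*}
d_{i,n}&=\rho_{i,n+1}\,\rho_{i,n}^{-1}=q^{i-1}u_{i,n}u_{i-1,n}^{-1}&&(i\in[1,r+1]),\\
e_{i,n}&=\rho_{i+1,n+1}\,\rho_{i,n}^{-1}=R_{i+1,n+1}R_{i,n+1}^{-1}R_{i,n}^{-1}R_{i-1,n}&&(i\in[1,r]),
\end{align*}
with $e_{0,n}=e_{r+1,n}=0$. The second form of $d_{i,n}$ follows from \eqref{qcom}, since
$\Lambda_{i-1,i-1}-\Lambda_{i,i-1}=i-1$.

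\begin{defn}
The weights $y_1,\dots,y_{2r+1}$ of a Motzkin path $\bm$ are
\[
y_{2i-1}=q^{i-1}u_{i,m_i}u_{i-1,m_{i-1}}^{-1},\qquad y_{2i}=L_i\,e_{i,m_i}K_i,
\]
where $L_i=u_{i+1,m_{i+1}}u_{i+1,m_i}^{-1}$ if $m_{i+1}<m_i$, and
$K_i=u_{i-1,m_i}u_{i-1,m_{i-1}}^{-1}$ if $m_{i-1}>m_i$. Otherwise $L_i=1$, respectively $K_i=1$.
\end{defn}

These are the weights displayed in \cite[Theorem 3.3]{DF}. Each is a power of $q$ times a Laurent
monomial in $\bx_\bm$. Indeed, the factor $R_{i+1,m_i+1}$ of $e_{i,m_i}$ lies outside $\bx_\bm$ only when
$m_{i+1}<m_i$, and it then cancels against $L_i$. The factor $R_{i-1,m_i}$ lies outside $\bx_\bm$ only when
$m_{i-1}>m_i$, and it then cancels against $K_i$ by \eqref{qcom}.
For the flat path $(n,\dots,n)$ we have $y_{2i-1}=d_{i,n}$ and $y_{2i}=e_{i,n}$.

\section{Quantum system solution for $R_{1,n}$ via a conserved product}

\subsection{Generating functions}

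Write $R_n=R_{1,n}$ and let $t$ be a central formal variable. The series to be computed are
\[
F_\bm(t)=\sum_{n\ge0}t^nR_{m_1+n}R_{m_1}^{-1},\qquad
G_\bm(t)=\sum_{n\ge0}t^nR_{m_1+n+1}R_{m_1+1}^{-1}.
\]
As $y_1=R_{m_1+1}R_{m_1}^{-1}$, they are related by $F_\bm(t)=1+tG_\bm(t)y_1$.

\subsection{Relations among the weights}

The first lemma contains \cite[Theorem 3.9]{DF}. We check it directly.

\begin{lemma}\label{comm}
The weights of any Motzkin path satisfy
\[
y_jy_{j+1}=p\,y_{j+1}y_j,\qquad y_{2i}y_{2i+2}=p^{1+m_i-m_{i+1}}\,y_{2i+2}y_{2i},
\]
and all other pairs commute. Moreover $R_{m_1}y_j=q^{-1}p^{\delta_{j,1}}y_jR_{m_1}$.
\end{lemma}

\begin{proof}
Take a lattice with basis $\omega_1,\dots,\omega_r$ and form $\langle\omega_i,\omega_k\rangle=\Lambda_{i,k}$.
Put $\omega_0=\omega_{r+1}=0$ and $\ve_i=\omega_i-\omega_{i-1}$, so that
$\langle\ve_i,\ve_k\rangle=(r+1)\delta_{i,k}-1$. Give $R_{i,n}$ the degree $(\omega_i,n\omega_i)$.
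By \eqref{qcom}, monomials $M,M'$ in $\bx_\bm$ of degrees $(\alpha,\beta)$, $(\alpha',\beta')$ satisfy
$MM'=q^{\langle\alpha,\beta'\rangle-\langle\beta,\alpha'\rangle}M'M$.
Since $L_i$ and $K_i$ have degree zero, the degrees of $y_{2i-1}$, $y_{2i}$ and $R_{m_1}$ are
\[
(0,\ve_i),\qquad \big(\ve_{i+1}-\ve_i,\ (m_i+1)\ve_{i+1}-m_i\ve_i\big),\qquad(\ve_1,m_1\ve_1).
\]
The exponent of $q$ is therefore $0$ for $(y_{2i-1},y_{2k-1})$, and $(r+1)(\delta_{i,k}-\delta_{i,k+1})$ for
$(y_{2i-1},y_{2k})$. It is $(r+1)(1+m_i-m_k)\delta_{k,i+1}$ for $(y_{2i},y_{2k})$ with $i<k$, and
$(r+1)\delta_{j,1}-1$ for $(R_{m_1},y_j)$.
\end{proof}

Next we rewrite the $Q$-system as an equality of two sums.

\begin{lemma}\label{rhombus}
For $i\in[1,r+1]$, the element $w_{i,n}=q^{i-1}u_{i,n}u_{i-1,n-1}^{-1}$ satisfies
\[
w_{i,n}=d_{i,n-1}+e_{i,n-1}=e_{i-1,n}+d_{i,n}.
\]
\end{lemma}

\begin{proof}
Put $Y_{i,n}=\rho_{i+1,n}\rho_{i,n}^{-1}$ for $i\in[1,r]$, and $Y_{0,n}=Y_{r+1,n}=0$. Then
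$e_{i,n}=Y_{i,n+1}d_{i,n}$ and $e_{i-1,n}=d_{i,n}Y_{i-1,n}$. Multiplying \eqref{qsys} on the right by
$R_{i,n}^{-2}$ and using \eqref{qcom} gives
\begin{equation}\label{uY}
u_{i,n}u_{i,n-1}^{-1}=1+Y_{i,n},
\end{equation}
which also holds for $i=0$ and $i=r+1$. Hence $w_{i,n}=(1+Y_{i,n})d_{i,n-1}=d_{i,n}(1+Y_{i-1,n})$.
\end{proof}

Given $\bm$, define for $i\in[1,r+1]$
\[
z_i=e_{i,m_i}K_i,\qquad s_i=y_{2i-1}+z_i .
\]
Thus $y_{2i}=L_iz_i$ for $i\le r$, and $z_{r+1}=0$.

\begin{lemma}\label{dress}
\begin{enumerate}
\item[(a)] Let $n=m_i$. If $m_{i-1}=n-1$, then $y_{2i-1}=w_{i,n}$ and $z_i=e_{i,n}$.
If $m_{i-1}=n$, then $s_i=w_{i,n+1}$. If $m_{i-1}=n+1$, then $s_i=d_{i,n+1}$.
\item[(b)] For $i\le r$ we have $z_i=s_{i+1}y_{2i+1}^{-1}y_{2i}$ if $m_{i+1}<m_i$, and $z_i=y_{2i}$ otherwise.
\item[(c)] Let $i\le r$ and $j\le 2i-1$. Then $y_j$ commutes with $s_{i+1}$, and it has the same
commutation relation with $z_i$ as with $y_{2i}$.
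\end{enumerate}
\end{lemma}

\begin{proof}
The first case of (a) holds by definition. If $m_{i-1}\ge n$, then $y_{2i-1}=d_{i,n}K_i$, so
$z_i=Y_{i,n+1}y_{2i-1}$. By \eqref{uY},
\[
s_i=u_{i,n+1}u_{i,n}^{-1}\,y_{2i-1}=q^{i-1}u_{i,n+1}u_{i-1,m_{i-1}}^{-1},
\]
which gives the other two cases. When $m_{i+1}<m_i$, the same formula for $i+1$ reads
$s_{i+1}y_{2i+1}^{-1}=L_i^{-1}$, and (b) follows. By (b) and descending induction, $s_{i+1}$ and
$z_iy_{2i}^{-1}$ are Laurent polynomials in the $y_k$ with $k\ge 2i+1$. By Lemma \ref{comm} these commute with $y_j$
for $j\le2i-1$, which proves (c).
\end{proof}

\subsection{$p$-combinatorics}

Let $(p)_k=(1-p)\cdots(1-p^k)$. For $0\le k\le N$, the Gaussian binomial $\qb Nk$ is the polynomial
$(p)_N/((p)_k(p)_{N-k})\in\Z_+[p]$. We set $\qb{-1}0=1$, and $\qb Nk=0$ in all other cases.
The two $q$-binomial theorems \cite[Chapter 1]{GR} state that, for $N,a\ge0$,
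\begin{gather}
(x+y)^N=\sum_{k}\qb Nk\,y^kx^{N-k}\qquad\text{if } xy=p\,yx,\label{binom}\\
\prod_{j=0}^{a-1}(1-p^jtx)^{-1}=\sum_{k\ge0}\qb{a+k-1}{k}(tx)^k.\label{negbinom}
\end{gather}

From now until the last paragraph of the proof of Theorem \ref{main}, we assume that $p$ is not a root of unity.
The series
\[
E(x)=\sum_{k\ge0}\frac{(tx)^k}{(p)_k}
\]
is then defined and invertible, and comparing coefficients shows that $E(px)=(1-tx)E(x)$.
By \eqref{binom},
\begin{equation}\label{add}
E(x+y)=E(y)E(x)\qquad\text{if }xy=p\,yx.
\end{equation}
If $Xx=p^axX$ with $a\ge0$, then $XE(x)^{-1}=E(p^ax)^{-1}X$, and \eqref{negbinom} gives
\begin{equation}\label{conj}
E(x)\,X\,E(x)^{-1}=\sum_{k\ge0}\qb{a+k-1}{k}(tx)^k\,X.
\end{equation}

\subsection{The conserved product}

For $i\in[0,r]$ put
\[
P_{i,n}=E(w_{r+1,n})E(w_{r,n})\cdots E(w_{i+1,n}),
\]
and put $P_{r+1,n}=1$.

\begin{thm}\label{factor}
The series $P(t)=P_{0,n}$ does not depend on $n$. For every Motzkin path,
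\[
P(t)=E(s_{r+1})E(s_r)\cdots E(s_1),\qquad E(s_i)=E(z_i)E(y_{2i-1}).
\]
\end{thm}

\begin{proof}
Lemma \ref{comm} for the flat path allows us to apply \eqref{add} to both sums in Lemma \ref{rhombus}:
\[
E(w_{j,n+1})=E(e_{j,n})E(d_{j,n}),\qquad E(w_{j,n})=E(d_{j,n})E(e_{j-1,n}).
\]
Consider the word
\[
E(d_{r+1,n})\,E(e_{r,n})\,E(d_{r,n})\cdots E(e_{i,n})\,E(d_{i,n}).
\]
Pairing its letters from the right gives $P_{i-1,n+1}$, and pairing them from the left gives
$P_{i,n}E(d_{i,n})$. Appending the letter $E(e_{i-1,n})$ turns it into $P_{i-1,n}$. Hence
\begin{equation}\label{moves}
P_{i-1,n+1}=P_{i,n}E(d_{i,n}),\qquad P_{i,n}=P_{i,n+1}E(e_{i,n}).
\end{equation}
As $e_{0,n}=0$, the second relation shows that $P_{0,n}$ is independent of $n$.

The equality $E(s_i)=E(z_i)E(y_{2i-1})$ follows from \eqref{add} and Lemma \ref{dress}(c).
With $n=m_i$, the definition of $P_{i,n}$ and \eqref{moves} give
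\[
P_{i-1,m_{i-1}+1}=P_{i,n+1}\cdot
\begin{cases}
E(e_{i,n})E(w_{i,n})&\text{if }m_{i-1}=n-1,\\
E(w_{i,n+1})&\text{if }m_{i-1}=n,\\
E(d_{i,n+1})&\text{if }m_{i-1}=n+1.
\end{cases}
\]
By Lemma \ref{dress}(a), the right side is $P_{i,m_i+1}E(s_i)$ in all three cases.
Apply this for $i=1,\dots,r+1$.
\end{proof}

\begin{thm}\label{key}
For every Motzkin path, $F_\bm(t)=P(t)\,(1-ty_1)^{-1}P(t)^{-1}$.
\end{thm}

\begin{proof}
For the flat path $(n,\dots,n)$ we have $P(t)=E(d_{r+1,n})E(e_{r,n})\cdots E(d_{1,n})$.
Move $R_n$ through $P(qt)$ from left to right. By Lemma \ref{comm}, this restores $t$ in place of $qt$, and it
changes the last factor to $E(p\,d_{1,n})=E(d_{1,n})(1-td_{1,n})$. Thus
\begin{equation}\label{shift}
R_nP(qt)=P(t)(1-td_{1,n})R_n=P(t)(R_n-tR_{n+1}).
\end{equation}
Multiply by $t^{n-m_1}$ and sum over $n\ge m_1$. Since $P(t)$ does not depend on $n$, the right side telescopes, and
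\[
F_\bm(t)\,R_{m_1}P(qt)=P(t)R_{m_1}.
\]
Finally, \eqref{shift} for $n=m_1$ reads $R_{m_1}P(qt)=P(t)(1-ty_1)R_{m_1}$. Substitute this and cancel $R_{m_1}$.
\end{proof}

\subsection{Quantum multinomial expressions}

\subsubsection{Conjugation by one factor}

Let $\sigma_i(X)=E(s_i)XE(s_i)^{-1}$. For $a,c\in\Z_+$ and $b\in\Z$, define
\begin{align*}
B_{1}(a,b,c)&=\qb{a+b-1}{b}\qb{b+c-1}{c},\\
B_{0}(a,b,c)&=\qb{a+b+c-1}{b+c}\qb{b+c}{c},\\
B_{-1}(a,b,c)&=\qb{a+b+c-1}{b+c}\qb{a+b+c}{c}.
\end{align*}
For $a\ge1$, $B_0$ is the trinomial coefficient $\qb{a+b+c-1}{a-1,\,b,\,c}$.
Note that $B_1$ and $B_0$ vanish unless $b\ge0$, while $B_{-1}$ vanishes unless $b\ge-\min(a,c)$.

\begin{lemma}\label{step}
For $i\in[1,r]$ and $a\ge0$,
\[
\sigma_{i+1}(z_i^a)=\sum_{b\in\Z,\ c\ge0}B_{m_{i+1}-m_i}(a,b,c)\,(tz_{i+1})^c\,(ty_{2i+1})^b\,y_{2i}^a .
\]
\end{lemma}

\begin{proof}
Write $y=y_{2i}$, $v=y_{2i+1}$, $z=z_{i+1}$, $s=v+z$ and $\eta=m_i-m_{i+1}$.
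By Lemmas \ref{comm} and \ref{dress}(c),
\[
yv=p\,vy,\qquad vz=p\,zv,\qquad yz=p^{1+\eta}zy.
\]

If $\eta=-1$, then $z_i=y$ commutes with $z$. As $E(s)=E(z)E(v)$, we apply \eqref{conj} first with
$x=v$, $X=y^a$, and then with $x=z$, $X=v^by^a$. This produces the two factors of $B_1$.

If $\eta\in\{0,1\}$, put $h=v^{-\eta}y$. Then $hv=p\,vh$ and $hz=p\,zh$, so $hs=p\,sh$. We have
$y=v^\eta h$, and $z_i=s^\eta h$ by Lemma \ref{dress}(b). Therefore $z_is=p\,sz_i$, and
\[
z_i^a=p^{\eta\binom a2}s^{\eta a}h^a=s^{\eta a}v^{-\eta a}y^a.
\]
Now \eqref{conj} and \eqref{binom} give
\begin{align*}
\sigma_{i+1}(z_i^a)&=\sum_{k\ge0}\qb{a+k-1}{k}t^ks^{k+\eta a}v^{-\eta a}y^a\\
&=\sum_{k,c\ge0}\qb{a+k-1}{k}\qb{k+\eta a}{c}t^kz^cv^{k-c}y^a,
\end{align*}
which is the claim with $b=k-c$.
\end{proof}

\subsubsection{The main Theorem}

\begin{thm}[Di Francesco \cite{DF}]\label{main}
For every $q\neq0$ and every Motzkin path $\bm$,
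\begin{align*}
F_\bm(t)&=\sum_{\ell}A_\bm(\ell_1,\ell_2,\dots,\ell_{2r+1})\,(ty_{2r+1})^{\ell_{2r+1}}\cdots(ty_1)^{\ell_1},\\
G_\bm(t)&=\sum_{\ell}A_\bm(\ell_1+1,\ell_2,\dots,\ell_{2r+1})\,(ty_{2r+1})^{\ell_{2r+1}}\cdots(ty_1)^{\ell_1},
\end{align*}
where
\[
A_\bm(\ell)=\qb{\ell_1+\ell_2-1}{\ell_2}\;\prod_{i=1}^{r-1}B_{m_{i+1}-m_i}(\ell_{2i},\ell_{2i+1},\ell_{2i+2})\;
\qb{\ell_{2r}+\ell_{2r+1}-1}{\ell_{2r+1}}.
\]
Each $\ell_j$ runs over $\Z_+$, except that $\ell_{2i+1}$ runs over the integers
$\ge-\min(\ell_{2i},\ell_{2i+2})$ when $m_{i+1}=m_i-1$.
\end{thm}

Each power of $t$ receives finitely many terms. Indeed, its exponent is the sum of the non-negative integers
$\ell_1$, $\ell_2$, $\ell_3+\ell_4$, \dots, $\ell_{2r-1}+\ell_{2r}$, $\ell_{2r+1}$, and
$0\le\ell_{2i+2}\le\ell_{2i}+(\ell_{2i+1}+\ell_{2i+2})$.

\begin{proof}
By Theorems \ref{factor} and \ref{key}, $F_\bm(t)=\sigma_{r+1}\cdots\sigma_1\big((1-ty_1)^{-1}\big)$.
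Since $E(s_1)=E(z_1)E(y_1)$ and $y_1z_1=p\,z_1y_1$, formula \eqref{conj} gives
\[
\sigma_1\big((1-ty_1)^{-1}\big)=\sum_{\ell_1,\ell_2\ge0}\qb{\ell_1+\ell_2-1}{\ell_2}(tz_1)^{\ell_2}(ty_1)^{\ell_1}.
\]
Suppose that after applying $\sigma_1,\dots,\sigma_i$ we have a sum of terms
\[
(tz_i)^{\ell_{2i}}(ty_{2i-1})^{\ell_{2i-1}}\cdots(ty_1)^{\ell_1}.
\]
The automorphism $\sigma_{i+1}$ fixes $y_1,\dots,y_{2i-1}$ by Lemma \ref{dress}(c). By Lemma \ref{step} it
therefore produces terms of the same form with $i+1$ in place of $i$, and multiplies the coefficient by
$B_{m_{i+1}-m_i}(\ell_{2i},\ell_{2i+1},\ell_{2i+2})$. At the last step $m_{r+1}=m_r$ and $z_{r+1}=0$, so the new factor is
$B_0(\ell_{2r},\ell_{2r+1},0)$, the last binomial in $A_\bm$. This proves the formula for $F_\bm$.
The only nonzero term with $\ell_1=0$ is the term $1$, so the formula for $G_\bm$ follows from $F_\bm=1+tG_\bm y_1$.

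It remains to allow $p$ to be a root of unity, which we do by specialization. For $N\ge m_1$, let $X_N(\bm)$ be the
Laurent polynomial in $\bx_\bm$ over $\Z[q,q^{-1}]$ that the formula asserts to be equal to $R_N$.
Let $\bm'$ be obtained by raising a lowest entry of $\bm$ by one, and suppose $m_1'\le N$. By \eqref{qsys}, the one new
variable $x'$ of $\bx_{\bm'}$ is a Laurent polynomial in $\bx_\bm$. For large $k$, both sides of
$(x')^kX_N(\bm)=(x')^kX_N(\bm')$ are thus Laurent polynomials in $\bx_\bm$ over $\Z[q,q^{-1}]$. We have proved this identity
for the generic solution, so it holds for every solution and every $q$. Hence $X_N(\bm)=X_N(\bm')$.
Repeating the move, we reach a path with first entry $N$, for which $X_N=R_N$ trivially.
\end{proof}

\begin{example}\label{ex}
Let $r=2$ and $\bm=(1,0)$. By Lemma \ref{dress}, $u_{1,2}=w_{1,2}=s_1$, so
\[
R_3R_1^{-1}=s_1y_1=y_1^2+y_2y_1+y_4y_3^{-1}y_2y_1 .
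\]
The last term corresponds to $\ell=(1,1,-1,1,0)$. Negative exponents at descending steps are therefore necessary.
In the arXiv version of \cite{DF} the sums are printed over $\Z_+^{2r+1}$, and the product stops at $i=r-2$.
The ranges in Theorem \ref{main} are the ones that the computation in that paper actually produces.
\end{example}

\begin{cor}
For all $n\in\Z$ and all $\bm$, the variable $R_{1,n}$ is a Laurent polynomial in $\bx_\bm$ with coefficients in $\Z_+[q,q^{-1}]$.
\end{cor}

\begin{proof}
For $n\ge m_1$, take the coefficient of $t^{n-m_1}$ in Theorem \ref{main}. For $n<m_1$, note that the elements
$R_{i,-n}$ satisfy \eqref{qsys} and \eqref{qcom} in the opposite algebra, and that $\bx_\bm$ is their initial data for the
path $(-m_i-1)_{i\in[1,r]}$. Apply the first case to this solution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ} A. Berenstein and A. Zelevinsky, \emph{Quantum cluster algebras}, Adv. Math. \textbf{195} (2005), 405--455.

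\bibitem{DF} P. Di Francesco, \emph{Quantum $A_r$ $Q$-system solutions as $q$-multinomial series},
Electron. J. Combin. \textbf{18}(1) (2011), \#P176. Statement numbers refer to {\tt arXiv:1104.0339}.

\bibitem{DFK10} P. Di Francesco and R. Kedem, \emph{$Q$-systems, heaps, paths and cluster positivity},
Comm. Math. Phys. \textbf{293} (2010), 727--802. {\tt arXiv:0811.3027}.

\bibitem{DFK11} P. Di Francesco and R. Kedem, \emph{Non-commutative integrability, paths and quasi-determinants},
Adv. Math. \textbf{228} (2011), 97--152. {\tt arXiv:1006.4774}.

\bibitem{DFK17} P. Di Francesco and R. Kedem, \emph{Quantum Q systems: from cluster algebras to quantum current algebras},
Lett. Math. Phys. \textbf{107} (2017), 301--341. {\tt arXiv:1606.09052}.

\bibitem{DFK21} P. Di Francesco and R. Kedem, \emph{Macdonald duality and the proof of the quantum Q-system conjecture},
{\tt arXiv:2112.09798}.

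\bibitem{GR} G. Gasper and M. Rahman, \emph{Basic hypergeometric series}, 2nd ed., Cambridge University Press, 2004.

\bibitem{Ke} R. Kedem, \emph{$Q$-systems as cluster algebras}, J. Phys. A \textbf{41} (2008), 194011.

\bibitem{Ru} H. Rutishauser, \emph{Der Quotienten-Differenzen-Algorithmus}, Z. Angew. Math. Phys. \textbf{5} (1954), 233--251.

\bibitem{SS} G. Schrader and A. Shapiro, \emph{On $b$-Whittaker functions}, {\tt arXiv:1806.00747}.

\bibitem{Sch} M.-P. Sch\"utzenberger, \emph{Une interpr\'etation de certaines solutions de l'\'equation fonctionnelle
$F(x+y)=F(x)F(y)$}, C. R. Acad. Sci. Paris \textbf{236} (1953), 352--353.

\end{thebibliography}

\end{document}
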